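\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,pifont,tikz}
\usepackage{hyperref}

\newcommand{\cmark}{\text{\ding{51}}}
\newcommand{\xmark}{\text{\ding{55}}}
\newcommand{\Sched}{\mathfrak{S}}
\newcommand{\sched}{\mathfrak{s}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\wrd}[1]{\mathsf{#1}}
\newcommand{\Pmin}[2]{\mathrm{P}^{#2}_{\min}(#1)}
\newcommand{\Pmax}[2]{\mathrm{P}^{#2}_{\max}(#1)}
\DeclareMathOperator*{\opt}{opt}

\begin{document}

\title{A Short Proof of the Scheduler Hierarchy\\for Stochastic Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Stochastic automata combine generally distributed delays with nondeterministic choices, which are resolved by schedulers.
D'Argenio, Gerhold, Hartmanns and Sedwards ordered eighteen classes of schedulers by the reachability probabilities they can attain.
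We derive their hierarchy from one criterion: a class dominates another exactly when it can reconstruct what the other sees, except that the full current state suffices in the absence of Zeno behaviour.
All separations in the hierarchy come from one three-clock template in which the scheduler guesses a fair bit, and they are checked by comparing small integers.
The criterion also shows that some of the relations originally stated are false without two tacit assumptions.
We prove them under these assumptions, and determine the exact order without them.
\end{abstract}

\section{Introduction}

Models of failures, repairs and communication protocols often need delays that are not exponentially distributed, together with choices that are left open.
Stochastic automata (SA~\cite{DK05}) provide both.
The probability that an SA reaches a goal depends on the \emph{scheduler} that makes the choices, and the best attainable probability depends on what the scheduler may observe.
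Whoever designs a verification algorithm or a controller thus needs to know which observations can be dispensed with.

D'Argenio, Gerhold, Hartmanns and Sedwards~\cite{DGHS} studied this question for eighteen classes of schedulers.
These differ in their access to the history, the elapsed time, the clock values, and the times or the order in which the clocks expire.
Their main result is a hierarchy of these classes with respect to unbounded reachability.\footnote{Definitions and statement numbers refer to the arXiv version of October 2017.}
Its proof, the only one we know of, takes fifteen propositions and six separately analysed automata.
It uses probabilities such as $\frac{7561}{9216}$ computed from continuous distributions, three proof sketches, and one statistical estimate.

We replace the pairwise comparisons by a single criterion (Theorem~\ref{thm:main}).
We describe each class by the set of things it sees (Sect.~\ref{sec:classes}) and show that dominance amounts to inclusion of these sets (Sect.~\ref{sec:power}).
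For the separations, we hide a fair bit in the state of an SA, let it show in a prescribed set of observations, and ask the scheduler to guess it.
A scheduler is then either always right or right half of the time, so there is nothing to optimise or integrate.
Classic and non-prophetic schedulers are covered by the same argument.

The hierarchy cannot be proved exactly as printed, because four of its propositions are wholly or partly false under the definitions of~\cite{DGHS}.
First, Props.~11 and~14 treat the clock values as if they revealed the elapsed time, which they need not do once every clock has been restarted.
Second, Props.~4 and~6 need memoryless schedulers with complete information to be optimal, which can fail when Zeno schedulers exist and are excluded.
We prove the entire hierarchy under the two assumptions that remove these problems, and every other relation in it without them.
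We also decide, for the unchanged definitions, how any two of the eighteen classes compare.

\smallskip\noindent\textbf{Other related work.}
The semantics we use is that of Bravetti and D'Argenio~\cite{BD04}, and non-prophetic schedulers go back to Hartmanns et al.~\cite{HHK16}.
From~\cite{DGHS} we take the reconstruction argument of Proposition~\ref{prop:infer} and the gadget that evaluates a guess.
Guessing a hidden coin is a familiar device in work on partial information, e.g.\ by Giro and D'Argenio~\cite{GD07}.
The proof of Proposition~\ref{prop:dp} is the classical dynamic programming argument of Blackwell~\cite{Bla65,Bla67} and Strauch~\cite{Str66}, which we give in full.
The SA of Proposition~\ref{prop:zeno} is a timed version of a Markov decision process that needs infinite memory for a B\"uchi objective; see Kiefer et al.~\cite[Fig.~1a]{KMST19}, who refer to~\cite{KMSW17,Krc09}.
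The sufficiency of memoryless schedulers is also invoked in recent work on model checking SA~\cite{DHP26}.

\section{Preliminaries}

\subsubsection{Stochastic Automata}
are automata whose edges wait for randomly timed clocks.

\begin{definition}
An SA consists of a countable set of locations, one of them initial, finite sets of clocks and actions, a probability measure $F(c)$ on $[0,\infty)$ for every clock~$c$, and edges.
Each location has at most one outgoing edge per action.
An edge has a \emph{guard} set of clocks, a \emph{restart} set of clocks, and a probability distribution over target locations.
\end{definition}

\subsubsection{Semantics of Stochastic Automata.}
A \emph{state} $\tuple{\ell,v,e}$ consists of a location and, for each clock $c$, a value $v(c)\ge 0$ and an expiration time $e(c)\ge 0$.
In the initial state $s_0$, both $v$ and $e$ are zero.
We call $r(c)=e(c)-v(c)$ the \emph{residual} of~$c$.
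An edge is \emph{enabled} if $r(c)\le 0$ for all $c$ in its guard.

Each enabled edge out of $\ell$ gives a transition labelled with its action.
The transition draws the target location, and for each $c$ in the restart set it sets $v(c)=0$ and independently draws $e(c)$ from $F(c)$.
If no edge is enabled, the only transition is a \emph{delay}.
It is labelled with the least $d>0$ after which some edge is enabled, and adds $d$ to all clock values.
In a location without edges we take $d=1$, so that all runs are infinite.

A \emph{history} is a finite alternating sequence of states and labels.
A \emph{scheduler} $\sched$ measurably maps each history to a distribution over the transitions of its last state, and so induces a probability measure $\PP_\sched$ on runs.
It is \emph{non-Zeno} if the sum of the delays is almost surely infinite.
An SA is \emph{Zeno-free} if all its schedulers are non-Zeno; finite acyclic SA are an example.

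\begin{definition}
For a set $G$ of goal locations and a class $\Sched$ of schedulers, $\Pmin{G}{\Sched}$ and $\Pmax{G}{\Sched}$ are the infimum and supremum in $[0,1]$, over the non-Zeno $\sched\in\Sched$, of the probability under $\PP_\sched$ of visiting~$G$.
\end{definition}

\section{Classes of Schedulers}
\label{sec:classes}

Besides the location, a scheduler may be shown the total elapsed time~$t$, the clock values~$v$, the expiration times~$e$, and the \emph{expiration order}~$o$.
The latter tells, for any two clocks $c$ and $c'$, whether $r(c)$ is less than, equal to or greater than $r(c')$.
We use a fifth symbol, $h$, for access to the history.

\begin{definition}
A \emph{view} is a set $I\subseteq\{h,t,v,e,o\}$.
An \emph{$I$-observation} consists of the location and those of $t,v,e,o$ that are in~$I$.
If $h\notin I$, the schedulers in the class $\Sched_I$ decide by the current $I$-observation.
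If $h\in I$, they decide by the sequence of all $I$-observations and labels so far.
\end{definition}
Delays are forced, and otherwise a scheduler chooses among the currently enabled actions, which it is told.
This detail is left implicit in~\cite{DGHS}.
It has no bearing on our distinguishing SA, where every choice is between two edges with empty guards.

A view is \emph{standard} if it contains at most one of $t,v$ and at most one of $e,o$.
The eighteen standard views give the classes of~\cite{DGHS}: the \emph{classic} ones contain $e$ or~$o$, and the \emph{non-prophetic} ones contain neither.
We write views as words, so $\Sched_{hto}$ is their $\Sched^{\mathit{hist}}_{\ell,t,o}$ and $\Sched_{v}$ is their $\Sched^{\mathit{ml}}_{\ell,v}$.

\begin{definition}
The \emph{closure} $\cl I$ of a view $I$ is its least superset that contains $t$ and $v$ if it contains~$h$, and contains $o$ if it contains both $v$ and~$e$.
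\end{definition}

\section{The Power of Schedulers}
\label{sec:power}

Following~\cite{DGHS}, $\Sched\succcurlyeq\Sched'$ means that $\Pmin{G}{\Sched}\le\Pmin{G}{\Sched'}$ and $\Pmax{G}{\Sched}\ge\Pmax{G}{\Sched'}$ for every SA under consideration and every~$G$.
We write $\approx$ if this holds in both directions, $\succ$ if it holds only from left to right, and $\not\approx$ if it holds in neither.
Our aim is the following criterion.

\begin{theorem}
\label{thm:main}
\begin{enumerate}
\item[(a)] Over the Zeno-free SA, for any views $I$ and $J$, we have $\Sched_I\succcurlyeq\Sched_J$ if and only if $J\subseteq\cl I$ or $\{v,e\}\subseteq\cl I$.
\item[(b)] Over all SA, for standard views $I$ and $J$, we have $\Sched_I\succcurlyeq\Sched_J$ if and only if $J\subseteq\cl I$.
\end{enumerate}
\end{theorem}
Part~(a) yields the hierarchy and follows from Propositions~\ref{prop:infer} to~\ref{prop:separate}.
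Part~(b) says what changes in the presence of Zeno behaviour, and takes one more example.

\subsection{Dominance between Classes}

The first reason for dominance is that one class can imitate another:

\begin{proposition}
\label{prop:infer}
If $J\subseteq\cl I$, then $\Sched_J\subseteq\Sched_I$.
\end{proposition}
\begin{proof}
The locations and actions in a history identify the edges taken.
So at every point of the history, $t$ is the sum of the delays so far, and $v(c)$ is the sum of the delays since $c$ was last restarted (or since the start).
The order $o$ is a function of $e-v$.
Hence the input of a scheduler with view $J$ is a measurable function of the input of one with view~$I$.
\qed
\end{proof}
The second reason is that the current state determines all future behaviour:

\begin{proposition}
\label{prop:dp}
Over the Zeno-free SA, $\Sched_{ve}\succcurlyeq\Sched_J$ for every view~$J$.
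\end{proposition}
\begin{proof}
Let $s_0,s_1,\dots$ be the states of a run, and $\tau\le\infty$ the first index at which the location is in~$G$.
Fix $\beta\in(0,1]$ and $\opt\in\{\min,\max\}$.
For a Borel function $f$ from states to $[0,1]$, put
\[
(\Phi f)(s)=
\begin{cases}
1 & \text{if the location of $s$ is in $G$,}\\
\beta\cdot\opt_\mu \int f\,\mathrm{d}\mu & \text{otherwise,}
\end{cases}
\]
where $\mu$ ranges over the target measures of the finitely many transitions of~$s$.
Each action, and likewise the delay, is available on a Borel set of states, and its target measure depends measurably on the state.
So $\Phi f$ is Borel.
The functions $f_n=\Phi^n0$ increase to a limit~$f$, and $\Phi f=f$ by monotone convergence, since $\opt$ is over a finite set.
Let $\pi$ always take the first transition, in a fixed order of the actions, that attains $\opt_\mu\int f\,\mathrm{d}\mu$.
Then $\pi$ is measurable, lies in $\Sched_{ve}$, and is non-Zeno by assumption.
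Applying $f=\Phi f$ for $n$ steps gives
\begin{equation}
\label{eq:unroll}
f(s_0)=\EE_\pi[\beta^\tau;\,\tau<n]+\beta^n\,\EE_\pi[f(s_n);\,\tau\ge n].
\end{equation}
For an arbitrary scheduler~$\sched$, the value $\EE_\sched[\beta^\tau;\,\tau<n]$ is at least $f_n(s_0)$ if $\opt=\min$, and at most $f_n(s_0)$ if $\opt=\max$.
This follows by induction on~$n$, for all schedulers and starting states at once, by conditioning on the first transition.

For the minimum, take $\beta=1$, drop the last term of~\eqref{eq:unroll} and let $n\to\infty$:
\[
\PP_\pi(\tau<\infty)\le f(s_0)\le\PP_\sched(\tau<\infty).
\]
For the maximum, take $\beta<1$, so that the last term of~\eqref{eq:unroll} tends to~$0$:
\[
\EE_\sched[\beta^\tau;\,\tau<\infty]\le f(s_0)=\EE_\pi[\beta^\tau;\,\tau<\infty]\le\Pmax{G}{\Sched_{ve}}.
\]
As $\beta\to1$, the left-hand side tends to $\PP_\sched(\tau<\infty)$.
\qed
\end{proof}

\subsection{The Distinguishing Automata}

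We now show that there is no third reason.
Our template has three clocks.
The delay of $y$ is always~$2$, that of $w$ is always~$4$, and that of $x$ is uniform on a set $N$ of one or two odd numbers.
An instance is given by $N$ and by one or two words over the letters of Fig.~\ref{fig:template}.
Each word stands for a chain of fresh locations, one per letter, that leads to the common location~$\ell_?$.
The initial location has one edge, with empty guard, which restarts $w$ and enters one of the chains uniformly at random.

\begin{figure}[t]
\centering
\begin{minipage}[c]{0.56\textwidth}
\centering
\setlength{\tabcolsep}{4pt}
\begin{tabular}{cccc}
\toprule
 & \multicolumn{2}{c}{edge to next location} & edge to $\xmark$\\
letter & guard & restart & guard\\
\midrule
$\wrd X$ & $\varnothing$ & $\{x\}$ & no edge\\
$\wrd Y$ & $\varnothing$ & $\{y\}$ & no edge\\
$\wrd W$ & $\{w\}$ & $\{w\}$ & no edge\\
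$\wrd A$ & $\{x\}$ & $\varnothing$ & $\{w\}$\\
$\wrd B$ & $\{w\}$ & $\{w\}$ & $\{x\}$\\
\bottomrule
\end{tabular}
\end{minipage}%
\begin{minipage}[c]{0.44\textwidth}
\centering
\begin{tikzpicture}[every node/.style={font=\scriptsize},
  loc/.style={draw,circle,thick,minimum size=5mm,inner sep=0pt}]
\node[loc] (q) at (0,0) {$\ell_?$};
\node[loc] (lx) at (-1.1,-1) {$\ell_x$};
\node[loc] (ly) at (1.1,-1) {$\ell_y$};
\node[loc] (yes) at (-1.1,-2.4) {$\cmark$};
\node[loc] (no) at (1.1,-2.4) {$\xmark$};
\draw[->] (0,0.6) -- (q);
\draw[->] (q) -- node[above left] {$\varnothing$, restart $y$} (lx);
\draw[->] (q) -- node[above right] {$\varnothing$, restart $y$} (ly);
\draw[->] (lx) -- node[left] {$\{x\}$} (yes);
\draw[->] (ly) -- node[right] {$\{x\}$} (no);
\draw[->] (lx) -- node[pos=0.25,above] {$\{y\}$} (no);
\draw[->] (ly) -- node[pos=0.25,above] {$\{y\}$} (yes);
\end{tikzpicture}
\end{minipage}
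\caption{The letters of the template (left) and the final gadget (right)}
\label{fig:template}
\end{figure}

Thus $\wrd X$ and $\wrd Y$ restart a clock, and $\wrd W$ waits for the next multiple of~$4$.
The letters $\wrd A$ and $\wrd B$ are filters: $\wrd A$ is passed only if $x$ expires before~$w$, and $\wrd B$ only if $w$ expires before~$x$.
At $\ell_?$ begins the gadget of the SA $M_1$ of~\cite{DGHS}.
The scheduler moves to $\ell_x$ or $\ell_y$, which restarts~$y$, and reaches $\cmark$ exactly if it named the clock that expires first.
So $\ell_x$ is the right choice if $r(x)<2$, and $\ell_y$ is if $r(x)>2$.

We use the seven instances of Table~\ref{tab:instances}.
They are finite and acyclic.
Since $x$ expires at odd times and $y$ and $w$ at even times, the choice at $\ell_?$ is the only one.
In each instance, exactly two histories lead to~$\ell_?$: an \emph{early} one with $r(x)<2$ and a \emph{late} one with $r(x)>2$.
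In rows 1 and~2 they arise from the two delays of~$x$, and in the other rows from the two words.
Both have the same probability~$p$, which is $\frac14$ in rows 3 and~4 because of the filters, and $\frac12$ otherwise.

\begin{table}[t]
\caption{The seven instances and their data on arrival in $\ell_?$. An entry $a\,|\,b$ means $a$ in the early history and $b$ in the late one. Always $v(w)=0$ and $e(w)=r(w)=4$, and $e(y)=v(y)+r(y)$ is the same in both histories.}
\label{tab:instances}
\centering
\setlength{\tabcolsep}{4pt}
\begin{tabular}{cclccccccl}
\toprule
 & $N$ & words & $t$ & $v(x)$ & $v(y)$ & $e(x)$ & $r(x)$ & $r(y)$ & $D$\\
\midrule
1 & $\{1,3\}$ & $\wrd{X}$ & $0$ & $0$ & $0$ & $1\,|\,3$ & $1\,|\,3$ & $0$ & $\{e\}$\\
2 & $\{1,3\}$ & $\wrd{XY}$ & $0$ & $0$ & $0$ & $1\,|\,3$ & $1\,|\,3$ & $2$ & $\{e,o\}$\\
3 & $\{3,7\}$ & $\wrd{XAW}\,|\,\wrd{XB}$ & $4$ & $4$ & $4$ & $3\,|\,7$ & $-1\,|\,3$ & $-4$ & $\{e,h\}$\\
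4 & $\{3,7\}$ & $\wrd{XYAW}\,|\,\wrd{WXYB}$ & $4\,|\,8$ & $4$ & $4$ & $3\,|\,7$ & $-1\,|\,3$ & $-2$ & $\{e,h,t\}$\\
\midrule
5 & $\{3\}$ & $\wrd{XW}\,|\,\wrd{WX}$ & $4$ & $4\,|\,0$ & $4$ & $3$ & $-1\,|\,3$ & $-4$ & $\{v,h\}$\\
6 & $\{3\}$ & $\wrd{XW}\,|\,\wrd{X}$ & $4\,|\,0$ & $4\,|\,0$ & $4\,|\,0$ & $3$ & $-1\,|\,3$ & $-4\,|\,0$ & $\{v,h,t\}$\\
7 & $\{3\}$ & $\wrd{XWY}\,|\,\wrd{WXY}$ & $4$ & $4\,|\,0$ & $0$ & $3$ & $-1\,|\,3$ & $2$ & $\{v,h,o\}$\\
\bottomrule
\end{tabular}
\end{table}

The last column gives the set $D$ of symbols that tell the two histories apart.
It contains those of $t,v,e,o$ that differ on arrival in~$\ell_?$, and it contains $h$ if the histories pass through different chains.
For $o$, note that $r(y)<r(x)<r(w)$ in every case except for the early histories of rows 2 and~7.

\begin{example}
Take row~4, the longest.
The word $\wrd{XYAW}$ restarts $x$ and $y$ at time~$0$, passes its filter only if $e(x)=3$, and ends at time~$4$.
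The word $\wrd{WXYB}$ restarts them at time~$4$, passes its filter only if $e(x)=7$, and ends at time~$8$.
Either way, the values of $x,y,w$ are then $4,4,0$, and the order is $y$, $x$,~$w$.
So $t$ reveals the right choice, while $v$ and $o$ together reveal nothing.
\end{example}

\begin{proposition}
\label{prop:separate}
If $J\not\subseteq\cl I$ and $\{v,e\}\not\subseteq\cl I$, then one of the seven SA has $\Pmax{\{\cmark\}}{\Sched_J}=2p$ and $\Pmax{\{\cmark\}}{\Sched_I}=p$.
\end{proposition}
\begin{proof}
In any row, a class whose view meets $D$ can choose correctly after both histories, and so attains~$2p$.
A scheduler whose view misses $D$ gets the same input after both.
If it is memoryless, this is the definition of~$D$.
Otherwise $h\notin D$, so we are in row 1 or~2.
There the two histories have the same locations and labels, $t$ and $v$ are zero throughout, and in row~1 only the last states differ.
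Such a scheduler therefore picks $\ell_x$ with the same probability $q$ after both histories, and attains $pq+p(1-q)=p$.

Now pick $j\in J\setminus\cl I$.
It remains to find a row whose set $D$ contains $j$ and misses~$\cl I$.
If $j=e$, take row~1.
Otherwise there are two cases.
\begin{itemize}
\item If $v\notin\cl I$, then $h\notin\cl I$.
Take row~5 for $j\in\{v,h\}$, row~6 for $j=t$, and row~7 for $j=o$.
\item If $v\in\cl I$, then $e\notin\cl I$.
Take row~2 for $j=o$, row~3 for $j=h$, and row~4 for $j=t$, noting that $t\notin\cl I$ implies $h\notin\cl I$.
\qed
\end{itemize}
\end{proof}
Every run of these SA ends in $\cmark$ or~$\xmark$, so the goal $\{\xmark\}$ separates the minimum probabilities as well.

\begin{proof}[of Theorem~\ref{thm:main}(a)]
If $J\subseteq\cl I$, apply Proposition~\ref{prop:infer}.
If $\{v,e\}\subseteq\cl I$, then $\Sched_I\succcurlyeq\Sched_{ve}\succcurlyeq\Sched_J$ by Propositions~\ref{prop:infer} and~\ref{prop:dp}.
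If neither holds, Proposition~\ref{prop:separate} refutes $\Sched_I\succcurlyeq\Sched_J$.
\qed
\end{proof}

\subsection{The Effect of Zeno Behaviour}

When an SA has Zeno schedulers, the obligation to let time pass can force a memoryless scheduler to repeat the same risk forever:

\begin{proposition}
\label{prop:zeno}
There is an SA with $\Pmin{\{\xmark\}}{\Sched_{ve}}=1$ and $\Pmin{\{\xmark\}}{\Sched_{t}}=0$.
\end{proposition}
\begin{proof}
Take one clock $w$ with constant delay~$1$, and locations $\xmark,\ell_0,\ell_1,\ell_2,\dots$
The initial location $\ell_0$ has one edge, to~$\ell_1$, with guard and restart set $\{w\}$.
Each $\ell_i$ with $i\ge1$ has two edges with empty guard and restart sets.
The edge \emph{up} leads to $\ell_{i+1}$.
The edge \emph{down} leads to $\xmark$ with probability $2^{-i}$, and to $\ell_0$ otherwise.
A run thus consists of rounds $n=0,1,\dots$, where round $n$ starts at time $n$ in the state $\tuple{\ell_1,0,1}$.

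A scheduler in $\Sched_{ve}$ behaves alike in all rounds.
If it is non-Zeno, it almost surely goes down in each of them, and so each ends in $\xmark$ with the same positive probability.
Hence $\xmark$ is reached almost surely.
In contrast, for $k\ge1$, the scheduler in $\Sched_t$ that goes down from $\ell_i$ exactly if $i\ge t+k$ is non-Zeno.
It reaches $\xmark$ with probability at most $\sum_{n\ge0}2^{-n-k}=2^{1-k}$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}(b)]
If $J\subseteq\cl I$, apply Proposition~\ref{prop:infer}.
Suppose $J\not\subseteq\cl I$.
By Proposition~\ref{prop:separate} we may assume $\{v,e\}\subseteq\cl I$.
Then $h\notin I$, as otherwise $\cl I$ would contain all five symbols.
Since $I$ is standard, $I=\{v,e\}$ and $\cl I=\{v,e,o\}$.
So $J$ contains $t$ or~$h$, which gives $\Sched_t\subseteq\Sched_J$, and Proposition~\ref{prop:zeno} refutes $\Sched_I\succcurlyeq\Sched_J$.
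\qed
\end{proof}

\begin{remark}
$\Sched_{ve}$ can be suboptimal on finite SA, too.
Add clocks $x$ and $y$, uniform on $(0,1)$, and let the edge out of $\ell_0$ restart all clocks.
Replace the edges of $\ell_1$ by two with empty guards: a loop that restarts~$x$, and an edge to $\ell_2$ that restarts~$y$.
From $\ell_2$, go to $\ell_0$ on guard $\{x\}$ and to $\xmark$ on guard $\{y\}$, and delete the other~$\ell_i$.
A round now fails with probability equal to the value of $e(x)$ on leaving~$\ell_1$.
As before, the minimum is $1$ for $\Sched_{ve}$.
It is $0$ for $\Sched_{te}$, which can loop until $e(x)\le2^{-t-k}$.
\end{remark}

\subsection{The Classic and Non-Prophetic Hierarchies}

It remains to read off the relations stated in~\cite{DGHS}.
Those of their Props.~1--15 and Figs.~3 and~4 are the ones below and their consequences by transitivity.
Here $z$ stands for $e$, $o$ or the empty word, and $u$ for any standard view without $e$ and~$o$.
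The right-hand column gives their origin in~\cite{DGHS}.
\begin{align}
&\Sched_{hvz}\approx\Sched_{htz}\approx\Sched_{hz} &&\text{Props.\ 1, 2, 12}\tag{H1}\\
&\Sched_{hz}\succ\Sched_{tz}\succ\Sched_{z} &&\text{Props.\ 6, 7, 11, 14, 15}\tag{H2}\\
&\Sched_{ho}\succ\Sched_{vo},\quad \Sched_{h}\succ\Sched_{v} &&\text{Props.\ 5, 13}\tag{H3}\\
&\Sched_{he}\succ\Sched_{ho},\quad \Sched_{ve}\succ\Sched_{vo} &&\text{Props.\ 3, 8}\tag{H4}\\
&\Sched_{te}\not\approx\Sched_{to},\quad \Sched_{e}\not\approx\Sched_{o} &&\text{Props.\ 9, 10}\tag{H5}\\
&\Sched_{ue}\succ\Sched_{u},\quad \Sched_{uo}\succ\Sched_{u} &&\text{Sect.\ 4.2}\tag{H6}\\
&\Sched_{ve}\approx\Sched_{he},\quad \Sched_{ve}\succ\Sched_{te},\quad \Sched_{ve}\succ\Sched_{ho} &&\text{Props.\ 4, 6, Fig.\ 3}\tag{H7}\\
&\Sched_{vo}\succ\Sched_{to},\quad \Sched_{v}\succ\Sched_{t} &&\text{Props.\ 11, 14}\tag{H8}
\end{align}

\begin{corollary}
\begin{enumerate}
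\item Over the Zeno-free SA, if every class that sees $v$ is also shown~$t$, all of (H1)--(H8) hold.
\item With the classes unchanged, (H1)--(H6) hold both over all SA and over the Zeno-free SA, and (H7) holds over the Zeno-free SA.
\item Over all SA, (H7) fails: $\Sched_{he}\succ\Sched_{ve}$, $\Sched_{ve}\not\approx\Sched_{te}$ and $\Sched_{ve}\not\approx\Sched_{ho}$.
In both settings, (H8) fails for the unchanged classes: $\Sched_{vo}\not\approx\Sched_{to}$ and $\Sched_{v}\not\approx\Sched_{t}$.
\end{enumerate}
\end{corollary}
\begin{proof}
A view with $h$ and $e$ has all five symbols in its closure.
Any other view with $h$ gains just $t$ and~$v$.
A view without $h$ gains $o$ if it contains $v$ and~$e$, and is closed otherwise.
Each claim is now an inclusion or non-inclusion of these sets, by Theorem~\ref{thm:main}.
\qed
\end{proof}

\section{Conclusion}

We have reduced the hierarchy of scheduler classes for SA to an inclusion test on subsets of five symbols.
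Its proof consists of a reconstruction argument, value iteration, and a table of seven guessing games.
The test confirms the hierarchy of~\cite{DGHS} for Zeno-free SA when the elapsed time is visible along with the clock values.
It also shows that neither assumption can be dropped, and orders all eighteen classes without them.

Two questions lie outside the original hierarchy and are not settled here.
The SA of our template have discrete delays, as the definition permits, and we have not determined the order when only continuous distributions are allowed.
Nor have we determined whether the non-standard class $\Sched_{tve}$ is optimal on SA that are not Zeno-free.

\end{document}
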